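\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{rema}[theorem]{Remark}
\newtheorem{nota}[theorem]{Notation}
\newtheorem*{conj}{Conjecture}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sg}{\mathcal{S}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cut}{cut}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi.}

\title[Hilbert functions of Koszul Gorenstein algebras]{Hilbert functions of Koszul Gorenstein algebras\\ from iterated idealizations}
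\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13D40; Secondary: 16S37, 13H10, 13E10, 05E40.}
\keywords{Koszul algebra, Gorenstein ring, $h$-vector, Nagata idealization, fiber product, roller coaster theorem}

\begin{document}

\begin{abstract}
We determine the $h$-vectors of Artinian Koszul Gorenstein algebras up to a constant depending only on the socle degree $s$. Every such vector is symmetric and satisfies $h_i\geq h_{i+1}^{i/(i+1)}$. As our main result, we prove that there is a constant $C=C(s)$ such that every symmetric sequence $(1,h_1,\dots,h_{s-1},1)$ of positive integers with $h_i\geq C\,h_{i+1}^{i/(i+1)}$ for $1\leq i\leq s-2$ occurs, over every field. This settles the roller coaster conjecture of Holleben and Nicklasson in all socle degrees. We give two more applications: every Gorenstein $h$-vector becomes the $h$-vector of a Koszul Gorenstein algebra once its inner entries are multiplied by a factor depending only on $s$, and the entries $\gamma_2,\gamma_3,\dots$ of the $\gamma$-vector of a Koszul Gorenstein algebra can be prescribed at will.
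\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A recurring theme in commutative algebra is to ask how much of the structure of a graded ring can be read off from its Hilbert function. For Artinian Gorenstein algebras, duality forces the Hilbert function, or \emph{$h$-vector}, to be symmetric, but it says much less about its shape. Stanley \cite{St} used Nagata idealization to produce the non-unimodal example $(1,13,12,13,1)$, and Boij \cite{Bo} showed that there can be arbitrarily many valleys. Building on the roller coaster theorem for well-covered graphs of Cutler and Pebody \cite{CP}, Holleben and Nicklasson \cite[Theorem 1.1]{HN} proved that the entries in the first half of a Gorenstein $h$-vector can appear in any order.

Far less is known when the algebra is also required to be \emph{Koszul}, i.e., when the residue field has a linear resolution. Gondim and Zappal\`a \cite{GZ} found quadratic Gorenstein algebras with non-unimodal $h$-vector, and further quadratic examples are due to McCullough and Seceleanu \cite{McS}. D'Al\`i and Venturello \cite{DV} attached a Gorenstein algebra to each pure flag simplicial complex $\Delta$ by idealizing a canonical module, and proved that it is Koszul exactly when $\Delta$ is Cohen--Macaulay. In particular, the examples that Gondim and Zappal\`a obtain from Tur\'an complexes are Koszul. Holleben and Nicklasson predicted that much wilder behaviour is possible.

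\begin{conj}[{\cite[Conjecture 1.4]{HN}}]
Let $s\gg0$ and let $\pi$ be a permutation of $\{1,\dots,\lfloor s/2\rfloor\}$. There is an Artinian Koszul Gorenstein algebra with $h$-vector $(h_0,\dots,h_s)$ such that $h_{\pi(1)}<\dots<h_{\pi(\lfloor s/2\rfloor)}$.
\end{conj}

We prove this by describing the $h$-vectors of Koszul Gorenstein algebras up to a constant. The Hilbert function of any standard graded algebra satisfies
\begin{equation}\label{eq:mac}
h_i\;\geq\; h_{i+1}^{\,i/(i+1)}\qquad\text{for all } i\geq1.
\end{equation}
This is a weak form of Macaulay's bound, see Lemma \ref{lem:mac}. Our main result says that symmetry and \eqref{eq:mac}, with some room to spare, are sufficient.

\begin{thmx}[Theorem \ref{thm:main}]\label{A}
For every $s\geq3$ there is a constant $C$ with the following property. If $(1,h_1,\dots,h_{s-1},1)$ is a symmetric sequence of positive integers and
\[
h_i\;\geq\; C\,h_{i+1}^{\,i/(i+1)}\qquad\text{for } 1\leq i\leq s-2,
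\]
then over every field it is the $h$-vector of an Artinian Koszul Gorenstein algebra.
\end{thmx}

Note that the sequence is realized exactly, and that its entries may have very different orders of magnitude. The conjecture only needs entries of comparable size, for which we obtain the following.

\begin{thmx}[Corollary \ref{cor:roller}]\label{B}
Let $s\geq 3$ and let $(a_1,\dots,a_{s-1})$ be any symmetric sequence of positive integers. For all $n\gg0$, the sequence $(1,na_1,\dots,na_{s-1},1)$ is the $h$-vector of an Artinian Koszul Gorenstein algebra over every field. In particular, the conjecture of Holleben and Nicklasson holds in every socle degree.
\end{thmx}

When the sequence we start from is already Gorenstein, the scaling factor can be chosen uniformly. Hence, up to a bounded factor, Koszulness puts no restriction at all on a Gorenstein Hilbert function.

\begin{thmx}[Corollary \ref{cor:scale}]\label{C}
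For every $s\geq3$ there is an integer $n_0$ such that, for every Gorenstein $h$-vector $(1,h_1,\dots,h_{s-1},1)$ and every $n\geq n_0$, the sequence $(1,nh_1,\dots,nh_{s-1},1)$ is the $h$-vector of an Artinian Koszul Gorenstein algebra over every field.
\end{thmx}

The Koszul algebras in \cite{DV} have $\gamma$-vectors with alternating signs. Our last result shows that no sign rule survives for Koszul Gorenstein algebras in general.

\begin{thmx}[Corollary \ref{cor:gamma}]\label{D}
Let $s\geq4$ and let $\gamma_2,\dots,\gamma_{\lfloor s/2\rfloor}$ be arbitrary integers. For all $\gamma_1\gg0$, the vector $(1,\gamma_1,\gamma_2,\dots,\gamma_{\lfloor s/2\rfloor})$ is the $\gamma$-vector of an Artinian Koszul Gorenstein algebra of socle degree $s$.
\end{thmx}

Our method comes from \cite{DV}, which in turn builds on Mastroeni, Schenck and Stillman \cite{MSS}. The idealization of the canonical module of a Koszul algebra is Koszul as soon as that module has a linear resolution, and in \cite{DV} linearity is governed by the way the facets of $\Delta$ fit together. There, in the Artinian picture, each facet contributes a complete intersection $\F[x_1,\dots,x_d]/(x_1^2,\dots,x_d^2)$. We allow other Koszul Gorenstein algebras to play the role of facets, and check in Section \ref{sec:glue} that they can still be glued. The output of the construction can then be fed back into it. Iterating, we obtain in Section \ref{sec:graph} algebras whose $h$-vector peaks in a chosen degree and falls off as fast as \eqref{eq:mac} allows, up to a constant. In Section \ref{sec:main} we write the sequences in Theorem \ref{A} as sums of such peaks and a few fixed corrections. Section \ref{sec:app} contains the applications.

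\section{Preliminaries}

\subsection{Graded algebras and regularity}
Let $\F$ be a field. Unless otherwise stated, algebras are commutative, standard graded and finite-dimensional over $\F$, modules are finitely generated and graded, and maps preserve degrees. We write $h_i(R)=\dim_\F R_i$ and $H_R=H_R(t)=\sum_ih_i(R)t^i$. The algebra $R$ is \emph{Gorenstein of socle degree $s$} if $R_s\cong\F$, $R_{>s}=0$ and all pairings $R_i\times R_{s-i}\to R_s$ are perfect. The \emph{canonical module} of $R$ is $R^\vee=\Hom_\F(R,\F)$, with $(R^\vee)_{-i}=(R_i)^*$. If $R$ is Gorenstein of socle degree $s$, then $R^\vee\cong R(s)$.

For an $R$-module $M$, let $t_i^R(M)$ be the top degree of $\Tor_i^R(M,\F)$, and let $\reg_RM=\sup_i\,(t_i^R(M)-i)$. The algebra $R$ is \emph{Koszul} if $\reg_R\F=0$. Tensor products of Koszul algebras are Koszul, and so are algebras with a quadratic Gr\"obner basis, see \cite{CDR}. For an exact sequence $0\to M'\to M\to M''\to0$ one has
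\begin{equation}\label{eq:ses}
\begin{aligned}
\reg_RM''&\leq\max\{\reg_RM,\ \reg_RM'-1\},\\
\reg_RM'&\leq\max\{\reg_RM,\ \reg_RM''+1\}.
\end{aligned}
\end{equation}
Throughout, $[j]=\{1,\dots,j\}$ and $E_j=\F[x_1,\dots,x_j]/(x_1^2,\dots,x_j^2)$. The algebra $E_j$ is Koszul and Gorenstein, with Hilbert series $(1+t)^j$.

The next fact is well known, and we recall a short proof.

\begin{lem}\label{lem:mac}
The Hilbert function of any algebra satisfies \eqref{eq:mac}.
\end{lem}
\begin{proof}
After passing to an initial ideal, the algebra has a basis of monomials which is closed under taking divisors. Encode each monomial by the weakly increasing list of the indices of its variables, and let $W_i\subseteq\Z^i$ consist of the lists of length $i$. Deleting any coordinate maps $W_{i+1}$ into $W_i$. The Loomis--Whitney inequality \cite{LW} states that $|W|^i$ is at most the product of the sizes of these $i+1$ projections, for any finite $W\subseteq\Z^{i+1}$. Hence $h_{i+1}^{\,i}\leq h_i^{\,i+1}$.
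\end{proof}

\subsection{Linear surjections}
We say that a surjection of algebras $R\to S$ is \emph{linear} if $\reg_RS=0$. It is a \emph{retraction} if it has a section which is an algebra map.

\begin{prop}\label{prop:lin}
Let $R\to S$ be a surjection of algebras.
\begin{enumerate}
\item If it is linear, then $\reg_RM=\reg_SM$ for every $S$-module $M$. In particular, $R$ is Koszul if and only if $S$ is, and compositions of linear surjections are linear.
\item If it is a retraction and $R$ is Koszul, then it is linear.
\end{enumerate}
\end{prop}
\begin{proof}
One always has $\reg_RM\leq\reg_SM+\reg_RS$, and $\reg_SM\leq\reg_RM$ holds when $\reg_RS\leq1$, see \cite[Section 3]{CDR}. This gives part i. Part ii is \cite[Proposition 1.4]{OHH}.
\end{proof}

\subsection{Nagata idealization}
The \emph{idealization} of an $A$-module $M$ is the ring $A\ltimes M=A\oplus M$ in which $M$ is an ideal of square zero. It retracts onto $A$. The following consequence of Gulliksen's formula for Poincar\'e series \cite{Gu} can be found in \cite[Section 2.4]{DV}.

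\begin{lem}\label{lem:gul}
Let $A$ be Koszul and let $M\neq0$ be an $A$-module generated in degree one. Then $A\ltimes M$ is Koszul if and only if $\reg_AM=1$.
\end{lem}

\begin{defi}
An algebra $A$ is \emph{admissible of degree $d$} if it is Koszul, $A_d\neq0=A_{d+1}$, and $\reg_AA^\vee\leq-d$. In this case we set $\widetilde A=A\ltimes A^\vee(-d-1)$.
\end{defi}

Since $A^\vee$ lives in degrees at least $-d$, the last condition means that $A^\vee$ is generated in degree $-d$ and has a linear resolution.

\begin{prop}\label{prop:ideal}
If $A$ is admissible of degree $d$, then $\widetilde A$ is a Koszul Gorenstein algebra of socle degree $d+1$, and
\[
H_{\widetilde A}(t)=H_A(t)+t^{d+1}H_A(1/t).
\]
\end{prop}
\begin{proof}
The module $A^\vee(-d-1)$ is generated in degree one and has regularity one. Thus $\widetilde A$ is standard graded, and Koszul by Lemma \ref{lem:gul}. The top-degree component of the product of $(a,\varphi)$ and $(a',\varphi')$ is $\varphi(a')+\varphi'(a)$, which is a perfect pairing. The formula is clear.
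\end{proof}

\begin{exam}
A Koszul Gorenstein algebra of socle degree $d$ is admissible of degree $d$. If $\Delta$ is a pure flag complex of dimension $d-1$ on $[n]$, then \cite[Theorem B and Section 8]{DV} and Lemma \ref{lem:gul} show that $\F[\Delta]/(x_1^2,\dots,x_n^2)$ is admissible if and only if $\Delta$ is Cohen--Macaulay over $\F$. We will not need this second fact, but it is the model for what follows.
\end{exam}

\section{Gluing admissible algebras}\label{sec:glue}

Two Cohen--Macaulay complexes of the same dimension that meet in a facet, or in a face of codimension one, have Cohen--Macaulay union. In this section we prove an analogue for admissible algebras and derive two constructions from it. We begin with a statement on fiber products; the case $U=\F$ is classical \cite{BF}.

\begin{lem}\label{lem:fiber}
Let $A\to U$ and $B\to U$ be linear surjections and let $P=A\times_UB$. Then $P$ is standard graded, $H_P=H_A+H_B-H_U$, and the projections $P\to A$ and $P\to B$ are linear.
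\end{lem}
\begin{proof}
Let $K\subseteq A$ and $K'\subseteq B$ be the two kernels. They satisfy $\reg_AK\leq1$ and $\reg_BK'\leq1$, so they are generated by linear forms. They are also ideals of $P$, with $KK'=0$, $P/K'=A$ and $P/K=B$. The subalgebra generated by $P_1$ surjects onto $A$ and $B$. It therefore contains $K$ and $K'$, and equals $P$. The formula for $H_P$ follows from the exact sequence
\begin{equation}\label{eq:mv}
0\to P\to A\oplus B\to U\to0.
\end{equation}

We show by induction on $i\geq 0$ that $t_i^P(K)\leq i+1$ and $t_i^P(K')\leq i+1$. Assume this for all smaller indices. Since $A=P/K'$, we get $t^P_q(A)\leq q$ for all $q\leq i$. The change of rings spectral sequence
\[
\Tor_p^A(K,\Tor_q^P(A,\F))\Longrightarrow\Tor_{p+q}^P(K,\F)
\]
then yields $t_i^P(K)\leq\max_{p+q=i}\{t_p^A(K)+t_q^P(A)\}\leq i+1$. The argument for $K'$ is symmetric. Hence $\reg_PA=\reg_PB=0$.
\end{proof}

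\begin{lem}[Gluing Lemma]\label{lem:glue}
Let $A$ and $B$ be admissible of degree $d$, and let $A\to U$ and $B\to U$ be linear surjections. If $\reg_UU^\vee\leq1-d$, then $A\times_UB$ is admissible of degree $d$. This applies in particular when $U$ is Gorenstein of socle degree $d$ or $d-1$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:fiber}, the algebra $P=A\times_UB$ has linear surjections onto $A$, $B$ and $U$. So $P$ is Koszul, and it clearly has top degree $d$. Dualizing \eqref{eq:mv} gives
\[
0\to U^\vee\to A^\vee\oplus B^\vee\to P^\vee\to0.
\]
By Proposition \ref{prop:lin}.i, the first two terms have regularity at most $1-d$ and $-d$ over $P$. We conclude by \eqref{eq:ses}.
\end{proof}

\subsection{Inflating a color}
A \emph{$d$-colored} algebra is an algebra with a $\Z^d$-grading which refines the standard one and is supported on $\{0,1\}^d$. We write it as $A=\bigoplus_{S\subseteq[d]}A_S$. For $u\in[d]$ we have $A=U\ltimes N$, where
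\[
U=\bigoplus_{u\notin S}A_S\qquad\text{and}\qquad N=\bigoplus_{u\in S}A_S.
\]
For $n\geq1$, the \emph{inflation of $A$ at $u$ by $n$} is the $d$-colored algebra $A[u,n]=U\ltimes N^{\oplus n}$. It retracts onto $A$. Inflation multiplies $\dim_\F A_S$ by $n$ if $u\in S$, and leaves it unchanged otherwise.

\begin{lem}\label{lem:inflate}
If $A$ is $d$-colored and admissible of degree $d$, then so is $A[u,n]$.
\end{lem}
\begin{proof}
The retraction $A\to U$ is linear by Proposition \ref{prop:lin}.ii. Let $F_\bullet$ be the minimal $\Z^d$-graded free resolution of $A^\vee$ over $A$, and call \emph{$u$-degree} the $u$-th coordinate of the grading. The module $A^\vee$ lives in $u$-degrees $-1$ and $0$, so all generators of $F_\bullet$ have $u$-degree at least $-1$. It follows that the strand of $F_\bullet$ in $u$-degree $-1$ consists of free $U$-modules, with the $i$-th one generated in degree $i-d$. This strand resolves $N^\vee=\Hom_\F(N,\F)$, whence $\reg_AN^\vee=\reg_UN^\vee\leq-d$. Applying \eqref{eq:ses} to
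\[
0\to U^\vee\to A^\vee\to N^\vee\to0
\]
we obtain $\reg_UU^\vee=\reg_AU^\vee\leq1-d$.

Now $A[u,1]=A$ and $A[u,n+1]=A[u,n]\times_UA$. If $A[u,n]$ is admissible, then its retraction onto $U$ is linear, and the claim follows by induction from the Gluing Lemma.
\end{proof}

\subsection{Attaching a root}
To glue two unrelated admissible algebras we need a common quotient.

\begin{defi}
An admissible algebra of degree $d$ is \emph{rooted} if it has a linear surjection onto $E_d$. A \emph{tower} of height $d$ is a sequence of retractions $T_d\to T_{d-1}\to\dots\to T_0=\F$, where each $T_j$ is Koszul and Gorenstein of socle degree $j$.
\end{defi}

\begin{lem}\label{lem:root}
Let $A$ be admissible of degree $d$, let $T_\bullet$ be a tower of height $d$, and let $A\to T_d$ be a linear surjection. Then there is a rooted admissible algebra $B$ of degree $d$ with a linear surjection $B\to A$ and
\[
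H_{\widetilde B}=H_{\widetilde A}+2\sum_{j=0}^{d-1}t(1+t)^{d-1-j}H_{T_j}.
\]
\end{lem}
\begin{proof}
Set $C_j=T_j\otimes E_{d-j}$ for $0\leq j\leq d$, and $U_j=T_j\otimes E_{d-1-j}$ for $0\leq j<d$. These algebras are Koszul and Gorenstein, of socle degrees $d$ and $d-1$ respectively. Moreover, $C_d=T_d$, $C_0=E_d$, and both $C_{j+1}$ and $C_j$ retract onto $U_j$.

Starting from $B^{(d)}=A$, we construct admissible algebras $B^{(j)}$ with linear surjections onto $A$ and $C_j$. Given $B^{(j+1)}$, the composition $B^{(j+1)}\to C_{j+1}\to U_j$ is linear, and we put
\[
B^{(j)}=B^{(j+1)}\times_{U_j}C_j.
\]
Lemmas \ref{lem:fiber} and \ref{lem:glue} show that it has the required properties. Take $B=B^{(0)}$. The $j$-th step adds $f_j=H_{C_j}-H_{U_j}=t(1+t)^{d-1-j}H_{T_j}$ to the Hilbert series. Since $t^{d+1}f_j(1/t)=f_j(t)$, the formula follows from Proposition \ref{prop:ideal}.
\end{proof}

\section{From weighted graphs to Gorenstein algebras}\label{sec:graph}

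\begin{nota}
From now on we fix $s\geq3$, and set $d=s-1$ and $m=\lfloor s/2\rfloor$. For a rooted admissible algebra $A$ of degree $d$, let
\[
v(A)=\Bigl(h_i(\widetilde A)-\tbinom si\Bigr)_{1\leq i\leq m}.
\]
The entries of $v(A)$ are nonnegative, because $A$ surjects onto $E_d$. We denote by $\Sg$ the set of vectors that are of the form $v(A)$ over every field. For $p,i\in[m]$, let
\[
\theta(p,i)=\begin{cases} i/p&\text{if }i\leq p,\\ (s-i)/(s-p)&\text{if }i\geq p.\end{cases}
\]
Then $\theta(p,p)=1$, while $1/s\leq\theta(p,i)\leq1-1/s$ for $i\neq p$.
\end{nota}

Choose a positive integer $n_{uw}=n_{wu}$ for each pair of distinct $u,w\in[s]$. For $S\subseteq[j]\subseteq[s]$ we put
\[
\cut_j(S)=\prod_{u\in S,\ w\in[j]\setminus S}n_{uw}.
\]
These products are familiar as the flattening ranks of graph tensors (see \cite{CZ}), which suggested the next construction.

\begin{prop}\label{prop:graph}
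There is a tower $G_s\to\dots\to G_0$ in which each $G_j$ is $j$-colored and $\dim_\F(G_j)_S=\cut_j(S)$ for all $S\subseteq[j]$. Moreover, for each $j<s$ one has $G_{j+1}=\widetilde{A^{(j)}}$, where $A^{(j)}$ is admissible of degree $j$ and retracts onto $G_j$.
\end{prop}
\begin{proof}
Let $G_0=\F$, and suppose that $G_j$ has been constructed. It is admissible of degree $j$. Let $A^{(j)}$ be obtained from it by inflating at each $u\in[j]$ in turn, by $n_{u,j+1}$. By Lemma \ref{lem:inflate}, the algebra $A^{(j)}$ is admissible, and
\[
\dim_\F A^{(j)}_S=\cut_j(S)\prod_{u\in S}n_{u,j+1}=\cut_{j+1}(S)\qquad\text{for }S\subseteq[j].
\]
By Proposition \ref{prop:ideal}, $G_{j+1}=\widetilde{A^{(j)}}$ is Koszul and Gorenstein of socle degree $j+1$. It retracts onto $A^{(j)}$, and hence onto $G_j$. We make it $(j+1)$-colored by placing the dual of $A^{(j)}_S$ in the component indexed by $[j+1]\setminus S$. The dimension formula holds because a set and its complement have the same cut.
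\end{proof}

Complete bipartite graphs now yield vectors with a single peak.

\begin{prop}\label{prop:peak}
Let $p\in[m]$, let $n\geq1$, and set $M=n^{p(s-p)}$ and $c=s2^s$. There is a vector $b=b(p,n)\in\Sg$ such that
\[
b_p\geq M-1\qquad\text{and}\qquad 0\leq b_i\leq c\,M^{\theta(p,i)}\quad\text{for all }i\in[m].
\]
\end{prop}
\begin{proof}
Let $q=s-p$. Set $n_{uw}=n$ if exactly one of $u,w$ lies in $[p]$, and $n_{uw}=1$ otherwise. If $|S|=i\leq m$ and $|S\cap[p]|=a$, then $\cut_s(S)=n^{e(a)}$, where
\[
e(a)=a(q-i+a)+(i-a)(p-a),\qquad 0\leq a\leq\min\{i,p\}.
\]
The function $e$ is convex, so its maximum is attained at an endpoint. We have $e(0)=ip$. The value at the other endpoint is $iq$ if $i\leq p$, and $p(s-i)$ if $i\geq p$. In both cases it is at least $ip$, and therefore
\begin{equation}\label{eq:maxcut}
\max_{|S|=i}\cut_s(S)=M^{\theta(p,i)}.
\end{equation}

Apply Lemma \ref{lem:root} to the retraction $A^{(d)}\to G_d$ and the tower $G_d\to\dots\to G_0$. We get a rooted admissible algebra $B$ with
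\begin{equation}\label{eq:block}
H_{\widetilde B}=\sum_{S\subseteq[s]}\cut_s(S)\,t^{|S|}+2\sum_{j=0}^{d-1}\sum_{S\subseteq[j]}\cut_j(S)\,t^{|S|+1}(1+t)^{d-1-j}.
\end{equation}
This does not depend on $\F$, so $b=v(B)$ lies in $\Sg$. As every cut is at least $1$,
\[
b_p\geq\sum_{|S|=p}(\cut_s(S)-1)\geq M-1.
\]
For the upper bound, suppose that a pair $(j,S)$ contributes to the coefficient of $t^i$ in the double sum of \eqref{eq:block}. Then $1\leq i-|S|\leq d-j$, so we can enlarge $S$ to a set $S'$ of size $i$ using only elements of $[s]\setminus[j]$. We then have $\cut_j(S)\leq\cut_s(S')$. Thus $h_i(\widetilde B)$ is a sum of at most $2^s+d2^d\leq c$ numbers, each of them bounded by \eqref{eq:maxcut}.
\end{proof}

\begin{exam}
Let $s=4$. For $p=1$ and $p=2$, the $h$-vectors of $G_4$ are respectively
\[
(1,\ n^3+3n,\ 6n^2,\ n^3+3n,\ 1)\qquad\text{and}\qquad(1,\ 4n^2,\ 2n^4+4n^2,\ 4n^2,\ 1).
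\]
The first one is the $h$-vector associated with a Tur\'an complex in \cite{GZ}. For $n=2$ it equals $(1,14,24,14,1)$, as in the counterexample to the algebraic Charney--Davis inequality in \cite{DV}. In these two families $h_2$ grows like $h_1^{2/3}$ and like $h_1^2$, which are the two extremes permitted by \eqref{eq:mac} and symmetry. For sharp asymptotics of the lower extreme among all Gorenstein algebras, see \cite{MNZ}.
\end{exam}

\section{Which sequences are Koszul Gorenstein $h$-vectors?}\label{sec:main}

The goal of this section is the following result, which we prove after some preparation.

\begin{theorem}\label{thm:main}
There is a constant $C\geq1$, depending only on $s$, such that every symmetric sequence $(1,h_1,\dots,h_{s-1},1)$ of positive integers with
\begin{equation}\label{eq:hyp}
h_i\geq C\,h_{i+1}^{\,i/(i+1)}\qquad\text{for }1\leq i\leq s-2
\end{equation}
is the $h$-vector of a Koszul Gorenstein algebra over every field.
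\end{theorem}

\subsection{The semigroup $\Sg$}
Let $\Lambda=\Z^m$ if $s$ is odd, and $\Lambda=\{x\in\Z^m:x_m\text{ is even}\}$ if $s$ is even.

\begin{lem}\label{lem:semigroup}
The set $\Sg$ contains $0$, is closed under addition, and generates the group $\Lambda$.
\end{lem}
\begin{proof}
For an integer polynomial $f=\sum_{k=1}^df_kt^k$, put $\sigma(f)=(f_i+f_{s-i})_{1\leq i\leq m}$. The image of the additive map $\sigma$ is $\Lambda$. By Proposition \ref{prop:ideal} we have $v(A)=\sigma(H_A-(1+t)^d)$, so $\Sg\subseteq\Lambda$ and $v(E_d)=0$. If $A$ and $B$ are rooted, then $A\times_{E_d}B$ is admissible and rooted by Lemmas \ref{lem:fiber} and \ref{lem:glue}, and its vector is $v(A)+v(B)$.

For $k\in[d]$, inflating $E_d$ by $2$ at each of the colors $1,\dots,k$ gives a rooted admissible algebra with Hilbert series $(1+2t)^k(1+t)^{d-k}$. The polynomials
\[
(1+2t)^k(1+t)^{d-k}-(1+t)^d=\sum_{j=1}^k\binom kj t^j(1+t)^{d-j},\qquad k\in[d],
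\]
are obtained from $t,\dots,t^d$ by two unitriangular changes of basis. Hence their images under $\sigma$ generate $\Lambda$.
\end{proof}

\begin{lem}\label{lem:box}
There is $L_0>0$ such that, for all $L\geq L_0$, every $x\in\Lambda\cap[L,4L]^m$ belongs to $\Sg$.
\end{lem}
\begin{proof}
By Proposition \ref{prop:peak}, the vector $b(p,n)/b(p,n)_p$ tends to the $p$-th standard basis vector as $n\to\infty$. We may therefore fix $n$ so that $b(1,n),\dots,b(m,n)$ are linearly independent and the compact box $[1,4]^m$ lies in the interior of the cone they span. These vectors generate a subgroup $\Lambda'$ of finite index in $\Lambda$. A submonoid of a finite group is a subgroup, so by Lemma \ref{lem:semigroup} we can fix a representative in $\Sg$ for each class of $\Lambda/\Lambda'$.

Given $x$, let $\rho$ represent its class, and write $x-\rho=\sum_pk_p\,b(p,n)$ with $k_p\in\Z$. There are finitely many choices for $\rho$. So, once $L$ is large enough, $(x-\rho)/L$ is so close to the box that it lies in the cone. Then all $k_p$ are nonnegative and $x\in\Sg$.
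\end{proof}

To reach vectors with entries of different sizes, we repeatedly remove a peak from the largest entry.

\begin{prop}\label{prop:descent}
There are constants $D,L\geq1$ such that $\Sg$ contains every $x\in\Lambda$ with positive entries which satisfies
\begin{equation}\label{eq:inv}
x_i\geq L+D\sum_{r\neq i}x_r^{\theta(r,i)}\qquad\text{for all }i\in[m].
\end{equation}
\end{prop}
\begin{proof}
Let $c$ be as in Proposition \ref{prop:peak}, and set $\kappa=4c\,2^{s^2}$. We first claim that for each $p\in[m]$ and each real $y\geq\kappa$ there is $b\in\Sg$ with
\begin{equation}\label{eq:step}
y/\kappa\leq b_p\leq y/2\qquad\text{and}\qquad0\leq b_i\leq c\,y^{\theta(p,i)}\quad\text{for }i\neq p.
\end{equation}
Take $b=b(p,n)$, where $n$ is the largest integer such that $M=n^{p(s-p)}$ satisfies $cM\leq y/2$. The upper bounds follow from Proposition \ref{prop:peak}. We have $n\geq2$ because $y\geq\kappa$, and $c\,2^{s^2}M>y/2$ by maximality. Hence $b_p\geq M-1\geq M/2\geq y/\kappa$, as claimed.

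Now choose $D\geq1$ with $D\bigl(1-(1-1/\kappa)^{1/s}\bigr)\geq c$. Then choose $L\geq\max\{L_0,\kappa\}$ so that $mDy^{1-1/s}\leq y/4$ for all $y\geq4L$.

We argue by induction on $x_1+\dots+x_m$. Let $y=x_p$ be the largest entry of $x$. If $y\leq4L$, then $x\in[L,4L]^m$ and Lemma \ref{lem:box} applies. Otherwise take $b$ as in \eqref{eq:step} and put $x'=x-b\in\Lambda$. Then $x'\leq x$ entrywise, and $y/2\leq x'_p\leq(1-1/\kappa)y$. It suffices to check that $x'$ is positive and satisfies \eqref{eq:inv}, for then $x=x'+b\in\Sg$.

Let $i\neq p$ and $\theta=\theta(p,i)$. Since $\theta\geq1/s$, our choice of $D$ gives
\[
Dy^\theta-D(x'_p)^\theta\geq c\,y^\theta\geq b_i.
\]
Subtracting $b_i$ from the $i$-th inequality of \eqref{eq:inv}, we obtain
\[
x'_i\geq L+D(x'_p)^{\theta(p,i)}+D\sum_{r\neq i,p}x_r^{\theta(r,i)}.
\]
So $x'$ is positive and, as $x'\leq x$, it satisfies \eqref{eq:inv} at every $i\neq p$. Finally,
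\[
x'_p\geq y/2\geq L+mDy^{1-1/s}\geq L+D\sum_{r\neq p}(x'_r)^{\theta(r,p)}.\qedhere
\]
\end{proof}

\subsection{The parity of the middle entry}
When $s$ is even, $h_{s/2}(\widetilde A)$ is always even. To reach odd values we take a connected sum, in the sense of \cite{AAM}, with one fixed algebra.

\begin{lem}\label{lem:parity}
Let $s=2m$. There is a vector $\delta\in\Z^m_{\geq0}$ with odd last entry such that, for every $x\in\Sg$ and over every field, some Koszul Gorenstein algebra $R$ of socle degree $s$ has $h_i(R)=\binom si+\delta_i+x_i$ for all $i\in[m]$.
\end{lem}
\begin{proof}
Let $Q=\F[\alpha,\beta,\eta]/(\alpha^2,\beta^2,\alpha\eta,\beta\eta,\eta^2-\alpha\beta)$. This is a Gorenstein algebra with basis $1,\alpha,\beta,\eta,\alpha\beta$. The five quadrics form a Gr\"obner basis for any order with $\eta^2>\alpha\beta$, so $Q$ is Koszul. The annihilator of $\beta$ is $(\beta,\eta)$, and $Q\to Q/(\beta,\eta)=E_1$ is a retraction. Hence the algebras $T_{2k}=Q^{\otimes k}$ and $T_{2k+1}=Q^{\otimes k}\otimes E_1$ form a tower. Put $T=T_d$ and $G'=T_s$, and let $z'\in G'_1$ be the element $\beta$ of the last factor.

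By Lemma \ref{lem:root}, there is a rooted admissible algebra $B$ of degree $d$ with a linear surjection onto $T$, and $v(B)$ does not depend on $\F$. Write $x=v(A)$, and set $P=A\times_{E_d}B$ and $G=\widetilde P$. The composition $G\to P\to B\to T$ is linear. The submodule $T^\vee\subseteq P^\vee$ is cyclic, and its generator gives an element $z\in G_1$.

We now have linear surjections $G\to T$ and $G'\to T$. Their kernels are the annihilators of $z$ and $z'$, and contain $z$ and $z'$ respectively. Let $W=G\times_TG'$, and let $J\subseteq W$ be the ideal generated by $(z,-z')$, so that
\[
J=\{(\tau z,-\tau z'):\tau\in T\}\cong T(-1).
\]
By Lemma \ref{lem:fiber} and Proposition \ref{prop:lin}, $W$ is Koszul and $\reg_WJ=1$. Thus $W\to R:=W/J$ is linear and $R$ is Koszul.

To see that $R$ is Gorenstein, choose nonzero functionals $\lambda$ on $G_s$ and $\lambda'$ on $G'_s$ with $\lambda(\tau z)=\lambda'(\tau z')$ for $\tau\in T_d$, and extend them by zero in lower degrees. The functional $\lambda+\lambda'$ defines a perfect pairing on the ring $G\times G'$. The subspace $W$ has codimension $\dim_\F T=\dim_\F J$ and is orthogonal to $J$, so $J=W^\perp$. The induced pairing on $R$ is therefore perfect, and $R$ is Gorenstein of socle degree $s$.

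Finally,
\[
H_R=H_G+H_{G'}-(1+t)H_T=H_G+t(1+3t+t^2)^{m-1}.
\]
Let $\delta_i$ be $v(B)_i$ plus the coefficient of $t^i$ in the last summand. That summand is symmetric about $t^m$ and takes an odd value at $t=1$, so its coefficient of $t^m$ is odd. Since $v(B)_m$ is even, $\delta_m$ is odd.
\end{proof}

We can now put the pieces together.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $D$ and $L$ be as in Proposition \ref{prop:descent}. Let $\delta$ be as in Lemma \ref{lem:parity} if $s$ is even, and $\delta=0$ otherwise. We take
\[
C=L+mD+2^s+\max_i\delta_i.
\]
Iterating \eqref{eq:hyp} gives $h_i\geq C\,h_r^{i/r}$ for all $1\leq i<r\leq s-1$. Together with symmetry, this yields
\[
h_i\geq C\qquad\text{and}\qquad h_i\geq C\,h_r^{\theta(r,i)}\qquad\text{for all }i\in[m]\text{ and }r\in[m]\setminus\{i\}.
\]
Choose $\varepsilon\in\{0,1\}$ so that the vector with entries $x_i=h_i-\binom si-\varepsilon\delta_i$ lies in $\Lambda$, taking $\varepsilon=0$ if $s$ is odd. Then
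\[
L+\tbinom si+\delta_i+D\sum_{r\neq i}h_r^{\theta(r,i)}\leq\frac{L+2^s+\delta_i+mD}{C}\,h_i\leq h_i.
\]
Since $x_r\leq h_r$ for all $r$, the vector $x$ is positive and satisfies \eqref{eq:inv}. Hence $x\in\Sg$. If $\varepsilon=0$, write $x=v(A)$ and take the algebra $\widetilde A$. If $\varepsilon=1$, take the algebra given by Lemma \ref{lem:parity}.
\end{proof}

\begin{rema}
We have made no attempt to optimize $C$. It cannot be taken equal to $1$: the only algebra with $h$-vector $(1,1,\dots,1)$ is $\F[x]/(x^{s+1})$, which is not quadratic. Theorem \ref{thm:main} leaves undecided the sequences for which some inequality in \eqref{eq:mac} is tight up to the factor $C$.
\end{rema}

\section{Roller coasters and $\gamma$-vectors}\label{sec:app}

In this final section $C$ is the constant of Theorem \ref{thm:main}, and all existence statements hold over every field.

\begin{coro}\label{cor:roller}
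Let $(a_1,\dots,a_{s-1})$ be a symmetric sequence of positive integers. For every integer $n\geq(C\max_ia_i)^{s-1}$, the sequence $(1,na_1,\dots,na_{s-1},1)$ is the $h$-vector of a Koszul Gorenstein algebra. In particular, for every permutation $\pi$ of $[m]$ there is a Koszul Gorenstein algebra of socle degree $s$ with $h_{\pi(1)}<\dots<h_{\pi(m)}$.
\end{coro}
\begin{proof}
For this sequence, condition \eqref{eq:hyp} reads
\begin{equation}\label{eq:scaled}
n^{1/(i+1)}\geq C\,a_{i+1}^{\,i/(i+1)}/a_i\qquad\text{for }1\leq i\leq s-2,
\end{equation}
and it holds by our assumption on $n$. For the last claim, set $a_{\pi(k)}=k$ for $k\in[m]$ and extend by symmetry.
\end{proof}

The conjecture of Holleben and Nicklasson is trivial for $s\leq2$, so it holds in every socle degree. Corollary \ref{cor:roller} also allows us to prescribe ties among the entries, and even their exact ratios.

\begin{coro}\label{cor:scale}
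Let $(1,h_1,\dots,h_{s-1},1)$ be the $h$-vector of a Gorenstein algebra over some field. For every integer $n\geq C^{s-1}$, the sequence $(1,nh_1,\dots,nh_{s-1},1)$ is the $h$-vector of a Koszul Gorenstein algebra.
\end{coro}
\begin{proof}
By Lemma \ref{lem:mac}, the right-hand side of \eqref{eq:scaled} is at most $C$ when $a_i=h_i$.
\end{proof}

Recall that the \emph{$\gamma$-vector} $(\gamma_0,\dots,\gamma_m)$ of a Gorenstein algebra $R$ of socle degree $s$ is defined by
\[
H_R=\sum_{j=0}^m\gamma_jt^j(1+t)^{s-2j}.
\]

\begin{coro}\label{cor:gamma}
Let $s\geq4$ and $\gamma_2,\dots,\gamma_m\in\Z$. For every sufficiently large integer $\gamma_1$, the vector $(1,\gamma_1,\dots,\gamma_m)$ is the $\gamma$-vector of a Koszul Gorenstein algebra of socle degree $s$.
\end{coro}
\begin{proof}
The corresponding sequence $(h_0,\dots,h_s)$ is symmetric, with $h_0=1$. For $1\leq i\leq s-1$ we have $h_i=\binom{s-2}{i-1}\gamma_1+O(1)$ as $\gamma_1\to\infty$. So the inner entries all grow linearly in $\gamma_1$, and \eqref{eq:hyp} holds when $\gamma_1$ is large.
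\end{proof}

\begin{thebibliography}{MNZ}

\bibitem[AAM]{AAM} H. Ananthnarayan, L. L. Avramov and W. F. Moore, \emph{Connected sums of Gorenstein local rings}, J. Reine Angew. Math. 667 (2012), 149--176.

\bibitem[BF]{BF} J. Backelin and R. Fr\"oberg, \emph{Koszul algebras, Veronese subrings and rings with linear resolutions}, Rev. Roumaine Math. Pures Appl. 30 (1985), 85--97.

\bibitem[Bo]{Bo} M. Boij, \emph{Graded Gorenstein Artin algebras whose Hilbert functions have a large number of valleys}, Comm. Algebra 23 (1995), 97--103.

\bibitem[CZ]{CZ} M. Christandl and J. Zuiddam, \emph{Tensor surgery and tensor rank}, Comput. Complexity 28 (2019), 27--56.

\bibitem[CDR]{CDR} A. Conca, E. De Negri and M. E. Rossi, \emph{Koszul algebras and regularity}, in Commutative Algebra, Springer, New York, 2013, 285--315.

\bibitem[CP]{CP} J. Cutler and L. Pebody, \emph{Maximal-clique partitions and the Roller Coaster Conjecture}, J. Combin. Theory Ser. A 145 (2017), 25--35.

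\bibitem[DV]{DV} A. D'Al\`i and L. Venturello, \emph{Koszul Gorenstein algebras from Cohen--Macaulay simplicial complexes}, arXiv:2106.05051.

\bibitem[GZ]{GZ} R. Gondim and G. Zappal\`a, \emph{Lefschetz properties for Artinian Gorenstein algebras presented by quadrics}, Proc. Amer. Math. Soc. 146 (2018), 993--1003.

\bibitem[Gu]{Gu} T. H. Gulliksen, \emph{Massey operations and the Poincar\'e series of certain local rings}, J. Algebra 22 (1972), 223--232.

\bibitem[HN]{HN} T. Holleben and L. Nicklasson, \emph{Roller Coaster Gorenstein algebras and Koszul algebras failing the weak Lefschetz property}, arXiv:2502.00155.

\bibitem[LW]{LW} L. H. Loomis and H. Whitney, \emph{An inequality related to the isoperimetric inequality}, Bull. Amer. Math. Soc. 55 (1949), 961--962.

\bibitem[MSS]{MSS} M. Mastroeni, H. Schenck and M. Stillman, \emph{Quadratic Gorenstein rings and the Koszul property I}, Trans. Amer. Math. Soc. 374 (2021), 1077--1093.

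\bibitem[McS]{McS} J. McCullough and A. Seceleanu, \emph{Quadratic Gorenstein algebras with many surprising properties}, Arch. Math. 115 (2020), 509--521.

\bibitem[MNZ]{MNZ} J. Migliore, U. Nagel and F. Zanello, \emph{Bounds and asymptotic minimal growth for Gorenstein Hilbert functions}, J. Algebra 321 (2009), 1510--1521.

\bibitem[OHH]{OHH} H. Ohsugi, J. Herzog and T. Hibi, \emph{Combinatorial pure subrings}, Osaka J. Math. 37 (2000), 745--757.

\bibitem[St]{St} R. P. Stanley, \emph{Hilbert functions of graded algebras}, Adv. Math. 28 (1978), 57--83.

\end{thebibliography}
\end{document}
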